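\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dkl}{d_{\mathrm{KL}}}
\newcommand{\rY}{\lfloor Y\rceil}

\title{An Optimal CLT for Poisson Multinomials\\ and Strongly Rayleigh Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sum of $n$ independent random standard basis vectors of $\R^k$ has a \emph{Poisson Multinomial Distribution} (PMD). Delete one redundant coordinate, and let $\Sigma$ be the covariance matrix of the rest, with least eigenvalue $\sigma^2$. We prove that the total variation distance to the discretized Gaussian with the same mean and covariance is $O(\sqrt{\Tr\Sigma^{-1}})$, and hence $O(\sqrt k/\sigma)$. This is optimal in both $k$ and $\sigma$. It improves the CLTs of~\cite{VV11,DDKT16,DKS16} and answers a question of Daskalakis, De, Kamath and Tzamos. We also find the sharp constant: when $1\ll k\ll\sigma^2$, the worst-case distance is $(1+o(1))\sqrt{k/(12\pi)}/\sigma$. The same bounds hold for every strongly Rayleigh random vector. The main tool is an anti-concentration inequality with the exact Gaussian constant, proved by eliminating vertices from the graph whose Laplacian is $\Sigma$.
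\end{abstract}

\section{Introduction}

Consider an election in which $n$ voters choose independently among $k$ candidates, each voter according to her own probabilities. The vector of vote counts follows an $(n,k)$-Poisson Multinomial Distribution. Since the counts add up to $n$, one of them can be discarded, and the other $k-1$ follow an $(n,k)$-\emph{Generalized Multinomial Distribution} (GMD). Gaussian approximation of GMDs in total variation distance underlies lower bounds in distribution testing~\cite{VV11}, as well as covers for PMDs and algorithms for anonymous games~\cite{DDKT16}.

Let $X$ be a GMD with mean $\mu$ and covariance matrix $\Sigma$, and let $\sigma^2>0$ be the least eigenvalue of $\Sigma$. Let $Y\sim\mathcal N(\mu,\Sigma)$, and let $\rY$ be the lattice point nearest to $Y$. Valiant and Valiant~\cite{VV11} proved that $\dtv(X,\rY)=O(k^{4/3}\sigma^{-1/3}\log^{2/3}n)$. Daskalakis, De, Kamath and Tzamos~\cite{DDKT16} gave the size-free bound $O(k^{7/2}\sigma^{-1/10})$. Independently, Diakonikolas, Kane and Stewart~\cite{DKS16} obtained $O(k^{7/2}\sigma^{-1}\log^{3/2}\sigma)$, for a slightly different discretization. The third open problem of~\cite{DDKT16} records the lower bound $\Omega(\sqrt k/\sigma)$ and asks for the true order.

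\paragraph{An Optimal CLT.} We show that this lower bound is the true order. In fact the dimension enters only through the trace of $\Sigma^{-1}$.

\begin{theorem}[Optimal CLT]\label{thm:main}
There is an absolute constant $C$ such that every $(n,k)$-GMD $X$ with nonsingular covariance matrix $\Sigma$ satisfies
\[
\dtv(X,\rY)\le C\sqrt{\Tr\Sigma^{-1}}\le C\,\frac{\sqrt k}{\sigma}.
\]
If $\Tr\Sigma^{-1}\le1$, then also $\dkl(X\,\|\,\rY)\le C\Tr\Sigma^{-1}$.
\end{theorem}

The proof starts from the observation that an \emph{upper} bound on the mass function of $X$ is enough to bound relative entropy. We tilt $X$ exponentially towards a given point, and bound the mass of that point by the integral of the modulus of the tilted characteristic function. No cancellation in the Fourier integral is needed. What we do need is an estimate of this integral that does not lose even a factor $1.01^k$. We get it by integrating out one coordinate at a time, in a suitable order. The details are in Sections~\ref{sec:anti} and~\ref{sec:clt}.

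\paragraph{Lower Bounds and the Sharp Constant.} Theorem~\ref{thm:main} is tight for every spectrum bounded below by $1$.

\begin{theorem}[Lower Bound]\label{thm:lower}
There is an absolute constant $c>0$ such that for all $k\ge2$ and $\sigma_1,\dots,\sigma_{k-1}\ge1$, some GMD with $\Sigma=\mathrm{diag}(\sigma_1^2,\dots,\sigma_{k-1}^2)$ satisfies $\dtv(X,\rY)\ge c\min\{1,\sqrt{\Tr\Sigma^{-1}}\}$.
\end{theorem}

We can also identify the leading term of the distance. Let $\gamma$ be the Euclidean norm of the third moment tensor of $\Sigma^{-1/2}(X-\mu)$, so that $\gamma^2$ is the multivariate skewness of Mardia~\cite{Mar70}.

\begin{theorem}[Leading Term]\label{thm:lead}
Every $(n,k)$-GMD with nonsingular covariance matrix satisfies $\gamma\le\sqrt{k-1}/\sigma$ and, with an absolute implied constant,
\[
\dtv(X,\rY)=\frac{\gamma}{\sqrt{12\pi}}+O\Big(\frac1\sigma+\Tr\Sigma^{-1}\Big).
\]
\end{theorem}

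Let $\Delta(k,\sigma)$ be the supremum of $\dtv(X,\rY)$ over all $n$ and all $(n,k)$-GMDs with least eigenvalue $\sigma^2$.

\begin{corollary}[Worst-Case Distance]\label{cor:delta}
Uniformly over $k\ge2$ and $\sigma\ge1$,
\[
\Delta(k,\sigma)=\Theta\Big(\min\Big\{1,\frac{\sqrt k}\sigma\Big\}\Big)
\qquad\text{and}\qquad
\Delta(k,\sigma)=\frac1{\sqrt{12\pi}}\cdot\frac{\sqrt k}{\sigma}+O\Big(\frac1\sigma+\frac k{\sigma^2}\Big).
\]
\end{corollary}

Thus the CLT holds uniformly over GMDs exactly when $\sigma^2/k\to\infty$. These results are proved in Sections~\ref{sec:lead} and~\ref{sec:lower}.

\paragraph{Beyond Independence.} A finitely supported random vector in $\Z_{\ge0}^{k-1}$ is \emph{strongly Rayleigh} if its generating polynomial $\E\prod_a z_a^{X_a}$ is \emph{stable}, meaning nonzero whenever every $z_a$ has positive imaginary part. GMDs belong to this class. So do the numbers of edges of each color in a random spanning tree of an edge-colored graph, and the numbers of points in disjoint sets for a determinantal measure with a Hermitian kernel~\cite{BBL09}.

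\begin{theorem}[Strongly Rayleigh CLT]\label{thm:SR}
Theorems~\ref{thm:main} and~\ref{thm:lead} hold for every strongly Rayleigh random vector in $\Z_{\ge0}^{k-1}$ with nonsingular covariance matrix.
\end{theorem}

Our argument uses independence only through four inequalities (Proposition~\ref{prop:local}). Section~\ref{sec:SR} derives them from stability.

\subsection{Comparison with Earlier Work}

The CLT of~\cite{DKS16} differs from ours in two conventions, and Theorem~\ref{thm:main} improves it under either choice. First, their discrete Gaussian has mass proportional to a Gaussian density. Our proofs apply to that discretization too; see the remark after~\eqref{eq:g}. Second, they use the least nonzero eigenvalue $\lambda\ge\sigma^2$ of the $k\times k$ covariance matrix of the PMD. By~\eqref{eq:lap} below, each diagonal entry of $\Sigma^{-1}$ is at most $2/\lambda$, so our bound is also $O(\sqrt{k/\lambda})$.

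Barbour, Luczak and Xia~\cite{BLX18} treat more general lattice vectors by Stein's method, with errors of order $n^{-1/2}\log n$ in fixed dimension. For identical summands with probabilities of order $1/k$, Theorem~\ref{thm:main} gives $O(k/\sqrt n)$. This matches the rate found by Ouimet~\cite{Oui21}, who sharpened work of Carter~\cite{Car02} using the explicit multinomial mass function. For the binomial distribution, the leading term of the distance goes back to Prokhorov~\cite{Pro53}. For strongly Rayleigh vectors, Ghosh, Liggett and Pemantle~\cite{GLP16} and Michelen and Sahasrabudhe~\cite{MS19} proved weak convergence to a Gaussian in fixed dimension. We know of no earlier total variation bound for that class.

Several of our ingredients are borrowed. The view of $\Sigma$ as a graph Laplacian comes from~\cite{DDKT16}, and Gaussian-type bounds on the characteristic function of a PMD appear in~\cite{DDKT16,DKS16}. Exponential tilting is the saddlepoint method used in~\cite{DKS16}; see also~\cite{BH10}. Adding uniform noise and passing to relative entropy follows~\cite{Car02,Oui21}. Our choice of a vertex to eliminate, by averaging over stars, resembles that of Kyng and Sachdeva~\cite{KS16}.

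\section{Preliminaries}

\subsection{Definitions}

Put $d=k-1$. An $(n,k)$-GMD is a sum of $n$ independent random vectors with values in $\{0,e_1,\dots,e_d\}\subset\R^d$. We write $f$ for the mass function of $X$ and $\varphi$ for the density of $Y$. We set
\[
G=\Sigma^{-1},\qquad \tau=\Tr G,\qquad\text{so that}\qquad \sigma^{-2}\le\tau\le d\sigma^{-2},
\]
and write $G_a$ for the $a$th column of $G$. The letters $C,c$ and all implied constants are absolute. Products and powers of vectors are taken coordinatewise. For a symmetric matrix $A$ we abbreviate $u^TAu$ to $A(u)$. Note that $G(y)=\max\{(y\cdot v)^2:\Sigma(v)=1\}$.

Let $\Lambda(h)=\log\E e^{h\cdot(X-\mu)}$. Its third and fourth derivatives at $0$ are symmetric multilinear forms $T$ and $K$, the third and fourth cumulants of $X$. We write $T[u]$ for the matrix of $T(u,\cdot,\cdot)$, and $K(u)$ for $K(u,u,u,u)$. A \emph{frame} is a basis $v_1,\dots,v_d$ with $\sum_iv_iv_i^T=G$. For any frame, the variables $v_i\cdot(X-\mu)$ are orthonormal, and
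\[
\gamma^2=\sum_{i,j,l}t_{ijl}^2,\qquad\text{where } t_{ijl}=T(v_i,v_j,v_l).
\]

The \emph{tilt} of $X$ by $h\in\R^d$ has mass function $f_h(x)=f(x)e^{h\cdot(x-\mu)-\Lambda(h)}$. A subscript $h$ marks quantities attached to the tilt. In particular $\Sigma_h,T_h,K_h$ are the derivatives of $\Lambda$ at $h$. A tilt of a GMD is a GMD, and a tilt of a strongly Rayleigh vector is strongly Rayleigh.

\subsection{Probability Metrics}

For densities $p,q$ we have $\dtv(p,q)=\int(p-q)_+$ and $\dkl(p\|q)=\int p\log(p/q)$. We use the standard inequalities $2\dtv^2\le\dkl$ and $\int(\sqrt p-\sqrt q)^2\le\dkl$.

Let $U$ be uniform on $[-\frac12,\frac12]^d$ and independent of $X$, and let $g$ be the mass function of $\rY$. For every $x$ we have $\E\log\varphi(x+U)=\log\varphi(x)-\tau/24$. Jensen's inequality gives
\begin{equation}\label{eq:g}
g(x)=\E\varphi(x+U)\ge e^{-\tau/24}\varphi(x)\qquad(x\in\Z^d).
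\end{equation}
Our proofs of Theorems~\ref{thm:main} and~\ref{thm:lead} use nothing else about $g$. Summing~\eqref{eq:g} gives $\sum_x\varphi(x)\le e^{\tau/24}$, so the distribution on $\Z^d$ proportional to $\varphi$ obeys the same lower bound. Both theorems therefore hold for that discretization as well.

\subsection{The Covariance Graph}

Restore the coordinate $X_0=n-\sum_{a=1}^dX_a$. For distinct $a,b\in\{0,\dots,d\}$ put $w_{ab}=-\cov(X_a,X_b)$, and put $w_{aa}=0$. We extend vectors $u\in\R^d$ by $u_0=0$, and extend $G$ by a zero row and column. A sum over $a<b$ runs over all pairs in $\{0,\dots,d\}$. Since $X_0+\dots+X_d$ is constant,
\begin{equation}\label{eq:lap}
\Sigma(u)=\sum_{a<b}w_{ab}(u_a-u_b)^2,\qquad(\Sigma u)_a=\sum_{b=0}^dw_{ab}(u_a-u_b).
\end{equation}
Thus $\Sigma$ is the Laplacian of a weighted graph, grounded at the vertex $0$. For $1\le a\le d$, define the matrix $S_a$ of the star at $a$, and a quartic form $N$, by
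\[
S_a(u)=\sum_{b=0}^dw_{ab}(u_a-u_b)^2,\qquad
N(u)=\sum_{a=1}^du_a^2S_a(u)=\sum_{a<b}w_{ab}(u_a^2+u_b^2)(u_a-u_b)^2.
\]
For nonnegative weights we have $S_a\preceq\Sigma$ and $\sum_aS_a\preceq2\Sigma$. Finally, let
\[
\mathcal E_w(\theta)=\sum_{a<b}w_{ab}\big(1-\cos(\theta_a-\theta_b)\big).
\]

\begin{proposition}\label{prop:local}
Let $X$ be a GMD or, more generally, a strongly Rayleigh vector. For all $u,\theta\in\R^d$:
\begin{enumerate}
\item[(a)] all weights $w_{ab}$ are nonnegative;
\item[(b)] $|\E e^{i\theta\cdot X}|\le e^{-\mathcal E_w(\theta)}$;
\item[(c)] $|T(e_a,u,u)|\le S_a(u)$ for $1\le a\le d$;
\item[(d)] $|K(u)|\le6N(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof for GMDs]
Weights and cumulants add over independent summands, and characteristic functions multiply. So consider one summand, with probabilities $p_0,\dots,p_d$. Then $w_{ab}=p_ap_b\ge0$ for $a\ne b$, and $|\E e^{i\theta\cdot X}|^2=1-2\mathcal E_w(\theta)$. This gives (a) and (b). Let $\bar u$ be the mean of $u\cdot X$, and let $M_2,M_4$ be its second and fourth central moments. Then
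\[
T(e_a,u,u)=p_a\big((u_a-\bar u)^2-M_2\big),\qquad S_a(u)=p_a\big((u_a-\bar u)^2+M_2\big),
\]
which gives (c). For (d),
\[
|K(u)|=|M_4-3M_2^2|\le M_4+3M_2^2=\sum_{a<b}w_{ab}(u_a-u_b)^4\le2N(u).\qedhere
\]
\end{proof}

The general case is proved in Section~\ref{sec:SR}. Sections~\ref{sec:anti}--\ref{sec:lead} use only that $X$ and its tilts satisfy (a)--(d).

\subsection{Results on Gaussian Chaos}

\begin{fact}\label{fact:chaos}
Let $\eta_1,\dots,\eta_d$ be independent standard Gaussians and $t\ne0$ a symmetric $3$-tensor with Euclidean norm $\|t\|$. Put
\[
H=\sum_{i,j,l}t_{ijl}\eta_i\eta_j\eta_l-3\sum_{i,j}t_{ijj}\eta_i,
\]
so that $\E H=0$ and $\E H^2=6\|t\|^2$. Let $B$ be $t$ written as a $d\times d^2$ matrix.
\begin{enumerate}
\item[(i)] \emph{\cite[Theorem 5.10]{Jan97}} $\|H\|_{L^4}\le3^{3/2}\|H\|_{L^2}$. By H\"older's inequality, $\E|H|\ge\|H\|_{L^2}/27$.
\item[(ii)] \emph{\cite[Theorem 5.1.3 and Lemma 5.2.4]{NP12}} The $1$-Wasserstein distance from $H$ to $\mathcal N(0,6\|t\|^2)$ is at most $C\|BB^T\|_F/\|t\|$, and hence at most $C\|B\|_{\mathrm{op}}$.
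\end{enumerate}
\end{fact}

In (ii), the two contractions of $t$ with itself that appear in~\cite{NP12} are $BB^T$ and $B^TB$, which have the same Frobenius norm.

\section{A Sharp Anti-Concentration Bound}\label{sec:anti}

In this section we show that no atom of $X$ exceeds the peak of the Gaussian density by more than a factor $e^{O(\tau)}$. We assume nothing about the size of $\tau$, which lets us apply the bound to arbitrary tilts.

\begin{theorem}\label{thm:anti}
There is an absolute constant $C_1$ with the following property. Let $w$ be nonnegative weights on $\{0,\dots,d\}$ such that the matrix $\Sigma$ defined by~\eqref{eq:lap} is nonsingular. Then
\[
Z(w):=\int_{[-\pi,\pi]^d}e^{-\mathcal E_w(\theta)}\frac{d\theta}{(2\pi)^d}\le\frac{e^{C_1\Tr\Sigma^{-1}}}{\sqrt{\det(2\pi\Sigma)}}.
\]
By Fourier inversion and Proposition~\ref{prop:local}(b), the right side bounds $\max_xf(x)$.
\end{theorem}

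For a Gaussian integral, integrating out a vertex replaces its star by a clique on its neighbors. We show that the same holds for $Z(w)$ as an inequality, if the clique is weakened slightly. We then find a vertex whose removal lowers $\Tr\Sigma^{-1}$ by enough to pay for the weakening. The one-dimensional estimate concerns the Bessel function $I_0(r)=\frac1{2\pi}\int_{-\pi}^\pi e^{r\cos t}dt$.

\begin{lemma}\label{lem:bessel}
There is a constant $D_0\ge24$ such that, for $D\ge D_0$, $0\le r\le D$ and $s=(D^2-r^2)/(2D)$,
\[
\sqrt{2\pi D}\,e^{-D}I_0(r)\le\exp\Big(\frac1D-\Big(1-\frac2D\Big)s\Big).
\]
\end{lemma}

\begin{proof}
We have $D-r=s+(D-r)^2/(2D)$ and $D-r\le2s$. If $r<D/2$, then $I_0(r)\le e^r$ bounds the left side by $\sqrt{2\pi D}\,e^{-s-D/8}\le e^{-s}$.

Now let $r\ge D/2$. Since $\sqrt{2\pi r}\,e^{-r}I_0(r)=1+\frac1{8r}+O(r^{-2})$ as $r\to\infty$, this quantity is at most $e^{1/(2r)}\le e^{1/D}$ once $D_0$ is large. The left side is then at most $\sqrt{D/r}\,e^{1/D-s}$. Finally, $\frac12\log(D/r)\le(D-r)/(2r)\le2s/D$.
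\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
Put $F(w)=\log Z(w)+\frac12\log\det(2\pi\Sigma)$. We prove $F(w)\le C_1\tau$ by induction on $d$. For $d=0$ both sides vanish. Let $D_a=\Sigma_{aa}=\sum_bw_{ab}$, and note that $D_aG_{aa}\ge1$.

For a vertex $a\ge1$, let $\Sigma^*$ be the Schur complement of the entry $\Sigma_{aa}$. Its inverse $G^*$ is $G$ with row and column $a$ deleted. Thus
\begin{equation}\label{eq:schur}
\det\Sigma=D_a\det\Sigma^*,\qquad\Tr G^*=\tau-G_{aa}.
\end{equation}

\emph{Case 1: $D_a\le D_0$ for some $a\ge1$.} Let $w'$ be obtained by merging $a$ into the vertex $0$. Replacing $\theta_a$ by $0$ changes $\mathcal E_w$ by at most $2D_a$, so $Z(w)\le e^{2D_0}Z(w')$. The matrix $\Sigma'$ of $w'$ is $\Sigma$ with row and column $a$ deleted, and $\Sigma'\succeq\Sigma^*$. By~\eqref{eq:schur} and induction,
\[
F(w)\le2D_0+\tfrac12\log(2\pi D_0)+C_1(\tau-1/D_0).
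\]
This is at most $C_1\tau$ if $C_1$ is large enough in terms of $D_0$. We fix such a $C_1\ge10$.

\emph{Case 2: $D_a>D_0$ for all $a\ge1$.} Take any $a\ge1$, and write $D=D_a$ and $\epsilon=2/D\le\frac12$. Integrating the terms that involve $\theta_a$ against $d\theta_a/(2\pi)$ gives $e^{-D}I_0(r)$, where $r=|\sum_bw_{ab}e^{i\theta_b}|$. Here
\[
\frac{D^2-r^2}{2D}=\sum_{b<c}\frac{w_{ab}w_{ac}}D\big(1-\cos(\theta_b-\theta_c)\big).
\]
Define weights on the remaining vertices by $w'_{bc}=w_{bc}+(1-\epsilon)w_{ab}w_{ac}/D$. Lemma~\ref{lem:bessel} gives
\begin{equation}\label{eq:step}
Z(w)\le(2\pi D)^{-1/2}e^{1/D}Z(w').
\end{equation}
Let $M$ be the matrix of the form
\[
M(u)=\sum_{b<c}\frac{w_{ab}w_{ac}}D(u_b-u_c)^2=\min_{u_a}S_a(u).
\]
As $\Sigma^*(u)=\min_{u_a}\Sigma(u)$, we have $0\preceq M\preceq\Sigma^*$, and the matrix of $w'$ is $\Sigma'=\Sigma^*-\epsilon M\succ0$. For $0\le x\le\frac12$ we have $-\log(1-x)\le2x$ and $(1-x)^{-1}\le1+2x$. Apply these to the eigenvalues of $\epsilon(G^*)^{1/2}M(G^*)^{1/2}$. Since $M$, padded with zeros, is at most $S_a$, we get
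\begin{align*}
\tfrac12\log\frac{\det\Sigma^*}{\det\Sigma'}&\le\epsilon\Tr(MG^*)\le\epsilon\Tr(S_aG),\\
\Tr(\Sigma')^{-1}&\le\Tr G^*+2\epsilon\Tr(G^*MG^*)\le\tau-G_{aa}+2\epsilon\Tr(S_aG^2).
\end{align*}
Together with~\eqref{eq:schur}, \eqref{eq:step} and induction, this yields
\[
F(w)\le C_1\tau+\frac1{D_a}\Big[1+2\Tr(S_aG)+4C_1\Tr(S_aG^2)-C_1D_aG_{aa}\Big].
\]
Now sum the bracket over $a=1,\dots,d$. We have $\sum_aS_a\preceq2\Sigma$ and $D_aG_{aa}\ge\frac12+\frac12D_0G_{aa}$. So the sum is at most
\[
5d+8C_1\tau-\tfrac12C_1d-\tfrac12C_1D_0\tau\le0.
\]
Hence the bracket is nonpositive for some $a$, which completes the induction.
\end{proof}

\section{An Optimal CLT}\label{sec:clt}

To bound $f(x)$, we apply Theorem~\ref{thm:anti} to the tilt by $h=G(x-\mu)$. This leaves us to expand $\Lambda(h)$ and $\log\det\Sigma_h$ around $h=0$. Both remainders are controlled by
\[
Q(h)=\sum_{a<b}w_{ab}\big(h_a^2+h_b^2+G_{aa}+G_{bb}\big)\big((h_a-h_b)^2+R_{ab}\big)\ \ge\ N(h),
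\]
where $R_{ab}=G_{aa}+G_{bb}-2G_{ab}$ is the effective resistance between $a$ and $b$. The point is that $Q$ has expectation $O(\tau)$ when $x$ is drawn from $X$.

\subsection{Useful Lemmas}

We begin with the third cumulant.

\begin{lemma}\label{lem:contract}
For all $h,u,v\in\R^d$ and $1\le a\le d$,
\[
G(T[e_a]u)\le S_a(u),\qquad G(T[h]u)\le2\sum_ah_a^2S_a(u),\qquad|T(u,u,v)|\le N(u)+\Sigma(v).
\]
\end{lemma}

\begin{proof}
Polarizing Proposition~\ref{prop:local}(c) and rescaling gives $T(e_a,u,v)^2\le S_a(u)S_a(v)$. The first claim follows from $S_a\preceq\Sigma$. By Cauchy--Schwarz and $\sum_aS_a\preceq2\Sigma$,
\[
T(h,u,v)^2\le2\Sigma(v)\sum_ah_a^2S_a(u).
\]
This is the second claim. Taking $h=u$ gives the third.
\end{proof}

\begin{lemma}\label{lem:skew}
We have $\gamma^2\le2\tau-\sigma^2\Tr G^2\le\min\{2\tau,\,d/\sigma^2\}$.
\end{lemma}

\begin{proof}
The off-diagonal entries of $\Sigma$ are nonpositive. Applying the Perron--Frobenius theorem to each irreducible block gives a vector $\omega>0$ with $\Sigma\omega\ge\sigma^2\omega$ coordinatewise. Let $\Omega=\mathrm{diag}(\omega)$. Take orthonormal eigenvectors of $G^{-1/2}\Omega G^{-1/2}$, with eigenvalues $\lambda_i>0$, and multiply them by $G^{1/2}$. The result is a frame with
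\[
\sum_i\lambda_iv_iv_i^T=\sum_a\omega_ae_ae_a^T,\qquad\sum_j\lambda_j^{-1}v_jv_j^T=G\Omega^{-1}G=\sum_c\omega_c^{-1}G_cG_c^T.
\]
By the symmetry of $t$, the inequality $x+1/x\ge2$, and Lemma~\ref{lem:contract},
\[
\gamma^2\le\sum_{i,j,l}\frac{\lambda_i}{\lambda_j}t_{ijl}^2=\sum_{a,c}\frac{\omega_a}{\omega_c}G(T[e_a]G_c)\le\sum_{a,c}\frac{\omega_a}{\omega_c}S_a(G_c).
\]
By~\eqref{eq:lap}, $S_a(u)=2u_a(\Sigma u)_a-(\Sigma u^2)_a$. Since $\Sigma G_c=e_c$, it follows that
\[
\sum_a\omega_aS_a(G_c)=2\omega_cG_{cc}-\sum_a(\Sigma\omega)_aG_{ac}^2.
\]
Therefore
\[
\gamma^2\le2\tau-\sigma^2\sum_{a,c}\frac{\omega_a}{\omega_c}G_{ac}^2\le2\tau-\sigma^2\Tr G^2,
\]
again by symmetry. Finally, $2x-\sigma^2x^2\le\sigma^{-2}$ for each eigenvalue $x$ of $G$.
\end{proof}

The next lemma describes the effect of a tilt.

\begin{lemma}\label{lem:tilt}
Let $h\in\R^d$ and $\beta=e^{2\|h\|_\infty}$. For $0\le t\le1$ and all $u$,
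\begin{equation}\label{eq:compare}
\beta^{-1}\Sigma\preceq\Sigma_{th}\preceq\beta\Sigma,\qquad N_{th}(u)\le4\beta N(u).
\end{equation}
Moreover,
\begin{align}
\big|\Lambda(h)-\tfrac12\Sigma(h)-\tfrac16T(h,h,h)\big|&\le\beta Q(h),\label{eq:taylor}\\
\big|\log\det\Sigma_h-\log\det\Sigma-\Tr(GT[h])\big|&\le C\beta^3Q(h).\label{eq:logdet}
\end{align}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:local}(c), applied to the tilt, gives
\[
\Big|\frac d{dt}\Sigma_{th}(u)\Big|=|T_{th}(h,u,u)|\le2\|h\|_\infty\Sigma_{th}(u).
\]
Integrating proves the first part of~\eqref{eq:compare}. For real $x,y$, the number $(x|x|-y|y|)^2$ lies between $\frac12$ and $2$ times $(x^2+y^2)(x-y)^2$. Hence $\frac12N(u)\le\Sigma(u|u|)\le2N(u)$, and likewise for the tilt. This proves the second part. Inequality~\eqref{eq:taylor} follows from Taylor's theorem, since $|K_{th}(h)|\le6N_{th}(h)\le24\beta N(h)$.

For~\eqref{eq:logdet}, put $L(t)=\log\det\Sigma_{th}$, so that $L'(0)=\Tr(GT[h])$. With $\xi\sim\mathcal N(0,G_{th})$,
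\[
L''(t)=\E\big[K_{th}(h,h,\xi,\xi)-G_{th}(T_{th}[h]\xi)\big].
\]
Let $W=N_{th}(h)+N_{th}(\xi)+N_{th}(h+\xi)+N_{th}(h-\xi)$. The identity
\[
12K(h,h,\xi,\xi)=K(h+\xi)+K(h-\xi)-2K(h)-2K(\xi)
\]
and Proposition~\ref{prop:local}(d), both for the tilt, give $|K_{th}(h,h,\xi,\xi)|\le W$. Next, all real $x,y,p,q$ satisfy
\[
\tfrac12\big[(x+y)^2(p+q)^2+(x-y)^2(p-q)^2\big]=(xp+yq)^2+(xq+yp)^2\ge x^2q^2-x^2p^2-y^2q^2.
\]
Use this with $(x,y,p,q)=(h_a,\xi_a,h_a-h_b,\xi_a-\xi_b)$ and sum against the tilted weights. Lemma~\ref{lem:contract} then gives $G_{th}(T_{th}[h]\xi)\le2W$. So $|L''(t)|\le3\E W$.

By~\eqref{eq:compare}, each term of $W$ is at most $4\beta$ times the corresponding term with $N$ in place of $N_{th}$. Also $G_{th}\preceq\beta G$, so $\xi_a$ and $\xi_a-\xi_b$ are centered Gaussians with variances at most $\beta G_{aa}$ and $\beta R_{ab}$. Applying Cauchy--Schwarz on each edge shows that $\E N(\xi)$ and $\E N(h\pm\xi)$ are at most $C\beta^2Q(h)$. Thus $|L''(t)|\le C\beta^3Q(h)$, and~\eqref{eq:logdet} follows.
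\end{proof}

It remains to average the remainders.

\begin{lemma}\label{lem:moments}
\begin{enumerate}
\item[(i)] If a random vector $\zeta$ satisfies $\|v\cdot\zeta\|_{L^8}^2\le\kappa G(v)$ for all $v$, then $\|Q(\zeta)\|_{L^2}\le2(1+\kappa)^2\tau$.
\item[(ii)] If $\tau\le1$, then $h=G(X-\mu)$ satisfies the hypothesis of (i) with $\kappa=O(1)$, and $\E e^{12\|h\|_\infty}=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequalities of Minkowski and H\"older give $\|Q(\zeta)\|_{L^2}\le(1+\kappa)^2Q(0)$. We have
\[
R_{ab}(G_{aa}+G_{bb})=2G_{aa}(G_{aa}-G_{ab})+2G_{bb}(G_{bb}-G_{ab})-(G_{aa}-G_{bb})^2.
\]
Drop the last term and sum against the weights. By~\eqref{eq:lap}, $Q(0)\le2\sum_aG_{aa}(\Sigma G_a)_a=2\tau$.

(ii) Here $G\preceq I$, so $\|u\|_\infty^2\le\Sigma(u)$ for all $u$. By~\eqref{eq:compare},
\begin{equation}\label{eq:mgf}
\Lambda(u)=\int_0^1(1-t)\Sigma_{tu}(u)\,dt\le\tfrac12e^{2\|u\|_\infty}\Sigma(u).
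\end{equation}
So $\E\cosh(u\cdot(X-\mu))=O(1)$ whenever $\Sigma(u)=1$. By homogeneity, $\|u\cdot(X-\mu)\|_{L^8}^2\le C\Sigma(u)$ for all $u$. Taking $u=Gv$ proves the first claim.

Next apply~\eqref{eq:mgf} to $u=\pm12G_a$, noting that $\Sigma(G_a)=G_{aa}\le1$. This gives $\E\cosh(12h_a)-1\le CG_{aa}$. The second claim follows from $e^{12\|h\|_\infty}\le2+2\sum_a(\cosh(12h_a)-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Total variation distance is at most $1$, so we may assume $\tau\le1$. For $x\in\R^d$ and $h=G(x-\mu)$, define
\[
\psi(x)=\tfrac16T(h,h,h)-\tfrac12\Tr(GT[h]).
\]
This is the usual first Edgeworth correction. In a frame, $h=\sum_i(v_i\cdot(x-\mu))v_i$, so $\E\psi(X)=\gamma^2/6$. By Lemma~\ref{lem:skew}, this is at most $\tau/3$.

Let $x$ be in the support of $X$. Since $h\cdot(x-\mu)=\Sigma(h)$,
\[
f(x)=f_h(x)e^{\Lambda(h)-\Sigma(h)},\qquad\varphi(x)=\det(2\pi\Sigma)^{-1/2}e^{-\Sigma(h)/2}.
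\]
Theorem~\ref{thm:anti}, applied to $f_h$, gives
\[
\log\frac{f(x)}{\varphi(x)}\le\Lambda(h)-\tfrac12\Sigma(h)-\tfrac12\log\frac{\det\Sigma_h}{\det\Sigma}+C_1\Tr G_h.
\]
By Lemma~\ref{lem:tilt}, we conclude that
\begin{equation}\label{eq:point}
\log\frac{f(x)}{\varphi(x)}\le\psi(x)+\rho(x),\qquad\text{where }\rho(x)=Ce^{6\|h\|_\infty}\big(Q(h)+\tau\big).
\end{equation}
Cauchy--Schwarz and Lemma~\ref{lem:moments} give $\E\rho(X)=O(\tau)$. Hence
\begin{equation}\label{eq:kl}
\dkl(X+U\,\|\,Y)=\E\log\frac{f(X)}{\varphi(X)}+\frac\tau{24}=O(\tau).
\end{equation}
By~\eqref{eq:g}, $\dkl(X\,\|\,\rY)$ is at most the same quantity. Pinsker's inequality finishes the proof.\qed

\section{The Leading Term}\label{sec:lead}

The bound~\eqref{eq:point} is one-sided. However, relative entropy is nonnegative, so there is little room for slack in it. This turns it into a two-sided expansion.

\begin{proposition}\label{prop:edge}
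We have $\dtv(X,\rY)=\frac12\E|\psi(Y)|+O(\tau)$.
\end{proposition}

\begin{proof}
With $\eta_i=v_i\cdot(Y-\mu)$, the variable $6\psi(Y)$ is the chaos $H$ of Fact~\ref{fact:chaos}. So $\E\psi(Y)=0$ and $\E\psi(Y)^2=\gamma^2/6\le\tau/3$. In particular the claim is trivial for $\tau>1$, and we assume $\tau\le1$.

Let $\ell=\log(f/g)$ and $\chi(s)=(1-e^{-s})_+$, so that $\dtv(X,\rY)=\E\chi(\ell(X))$. The function $\chi$ is $1$-Lipschitz, and $0\le\chi(s)\le\min\{1,|s|\}$. We replace $\ell(X)$ by $\psi(X)$, then by $\psi(X+U)$, and then by $\psi(Y)$. Each step will cost $O(\tau)$.

\emph{Step 1.} By~\eqref{eq:g} and~\eqref{eq:point}, $\ell-\psi\le\rho+\tau/24$. Using $|y|=2y_+-y$ and $\E\ell(X)\ge0$, we get
\[
\E|\ell(X)-\psi(X)|\le2\E\rho(X)+\tau/12+\E\psi(X)=O(\tau).
\]

\emph{Step 2.} Let $h=G(X-\mu)$ and $v=GU$, and let $\xi\sim\mathcal N(0,G)$ be independent of both. Then
\[
\psi(X+U)-\psi(X)=\frac12\int_0^1T(h+sv,h+sv,v)\,ds-\frac12\E_\xi T(\xi,\xi,v).
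\]
The coordinates of $U$ are independent, centered and bounded, so $\|y\cdot v\|_{L^8}^2\le C\|Gy\|_2^2\le CG(y)$ for all $y$. Thus Lemma~\ref{lem:moments}(i) applies to $h+sv$ and to $\xi$ with $\kappa=O(1)$. Also $\E\Sigma(v)=\tau/12$. The third inequality of Lemma~\ref{lem:contract} now gives $\E|\psi(X+U)-\psi(X)|=O(\tau)$.

\emph{Step 3.} Let $\tilde f$ be the density of $X+U$, and put $\delta=\sqrt{\tilde f}-\sqrt\varphi$. By~\eqref{eq:kl}, $\int\delta^2=O(\tau)$. Since $\tilde f-\varphi=\delta^2+2\delta\sqrt\varphi$,
\[
\big|\E\chi(\psi(X+U))-\E\chi(\psi(Y))\big|\le\int\delta^2+2\Big(\int\delta^2\Big)^{1/2}\big(\E\psi(Y)^2\big)^{1/2}=O(\tau).
\]

Finally, $|\chi(s)-s_+|\le s^2/2$, and $\E\psi(Y)_+=\frac12\E|\psi(Y)|$ because $\psi(Y)$ is centered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lead}]
The bound on $\gamma$ is Lemma~\ref{lem:skew}. If $\gamma=0$, then $\psi=0$ and Proposition~\ref{prop:edge} suffices. Otherwise, let $B$ be the matrix of Fact~\ref{fact:chaos}. For $y\in\R^d$ put $u=\sum_iy_iv_i$, so that $\Sigma(u)=\|y\|_2^2$. By $G\preceq\sigma^{-2}I$ and Lemma~\ref{lem:contract},
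\[
\|B^Ty\|_2^2=\Tr\big(GT[u]GT[u]\big)\le\sigma^{-2}\sum_aG(T[e_a]u)\le\sigma^{-2}\sum_aS_a(u)\le2\sigma^{-2}\|y\|_2^2.
\]
So $\|B\|_{\mathrm{op}}\le\sqrt2/\sigma$. The absolute value is $1$-Lipschitz, so Fact~\ref{fact:chaos}(ii) gives
\[
\tfrac12\E|\psi(Y)|=\frac12\sqrt{\frac2\pi}\cdot\frac\gamma{\sqrt6}+O\Big(\frac1\sigma\Big)=\frac\gamma{\sqrt{12\pi}}+O\Big(\frac1\sigma\Big).
\]
Now apply Proposition~\ref{prop:edge}.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

The extremal examples are products of nearly Poisson binomials.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a large integer $m$, choose $q_a\le\frac14$ with $mq_a(1-q_a)=\sigma_a^2$. Let the coordinates $X_a\sim\mathrm{Bin}(m,q_a)$ be independent. This is an $(md,k)$-GMD with the required covariance, and
\begin{equation}\label{eq:binom}
\gamma^2=\sum_a\frac{(1-2q_a)^2}{\sigma_a^2}\ge\frac\tau4.
\end{equation}
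Projecting onto a nonempty set $J$ of coordinates gives an example of the same kind, and cannot increase the distance. Put $\tau_J=\sum_{a\in J}\sigma_a^{-2}$. Proposition~\ref{prop:edge} and Fact~\ref{fact:chaos}(i), applied to the projection, give $\dtv(X,\rY)\ge c\sqrt{\tau_J}-C\tau_J$. So there is an absolute $\tau_0\in(0,1)$ such that $\dtv(X,\rY)\ge\frac c2\sqrt{\tau_J}$ whenever $\tau_J\le\tau_0$.

This settles the case $\tau\le\tau_0$. If $\tau>\tau_0$ and every $\sigma_a^{-2}$ is at most $\tau_0/2$, then some $J$ has $\tau_J\in[\tau_0/2,\tau_0]$, and the distance is at least a constant. In the remaining case, $1\le\sigma_a^2<2/\tau_0$ for some $a$. Then $\mu_a\le2\sigma_a^2$, so $\Pr[Y_a<-\frac12]$ is at least a constant, whereas $X_a\ge0$ always.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
The upper bounds follow from Theorems~\ref{thm:main} and~\ref{thm:lead}. For the lower bounds, take all $\sigma_a=\sigma$ above. Theorem~\ref{thm:lower} gives the first formula. As $m\to\infty$, \eqref{eq:binom} gives $\gamma\to\sqrt{k-1}/\sigma$, and Theorem~\ref{thm:lead} gives the second.
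\end{proof}

\section{A CLT for Strongly Rayleigh Distributions}\label{sec:SR}

To prove Theorem~\ref{thm:SR}, it remains to establish Proposition~\ref{prop:local} for a strongly Rayleigh vector $X$. Its generating polynomial need not factor. On every three-dimensional subspace through the all-ones vector $\one$, however, the homogenized polynomial is a determinant. Each of our inequalities can be checked on such subspaces.

\subsection{Determinantal Representations}

Let $n$ be the degree of the generating polynomial, and put $X_0=n-\sum_{a\ge1}X_a$. Homogenizing a stable polynomial with nonnegative coefficients preserves stability~\cite[Theorem 4.5]{BBL09}. So $p(z)=\E\prod_{a=0}^dz_a^{X_a}$ is stable and homogeneous of degree $n$. In this section vectors lie in $\R^{d+1}$, and $\Sigma,T,K$ denote the cumulant forms of $(X_0,\dots,X_d)$. They agree with the earlier forms on vectors with $u_0=0$. They are unchanged when a multiple of $\one$ is added to an argument.

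\begin{fact}[\cite{HV07,LPR05}]\label{fact:lax}
Let $q(r,s,t)$ be a real homogeneous polynomial of degree $n$ with $q(1,0,0)=1$. Suppose that $q(\cdot,s,t)$ has only real roots for all real $s,t$. Then $q=\det(rI+sA+tB)$ for some real symmetric $n\times n$ matrices $A,B$.
\end{fact}

By stability, for any $u,v\in\R^{d+1}$ we may therefore write
\[
p(r\one+su+tv)=\det(rI+sA+tB).
\]
We call $A,B$ the matrices of the pair $(u,v)$. Since $p>0$ on the open positive orthant,
\begin{equation}\label{eq:pos}
r\one+su+tv\ge0\quad\Longrightarrow\quad rI+sA+tB\succeq0.
\end{equation}
Define symmetric multilinear forms $m_j$ by $\log p(\one+x)=\sum_{j\ge1}\frac{(-1)^{j-1}}jm_j(x,\dots,x)$. Then $m_1(\one)=n$. Expanding the logarithm of the determinant gives
\[
m_j(su+tv,\dots,su+tv)=\Tr(sA+tB)^j,\qquad m_j(u,\dots,u,v)=\Tr(A^{j-1}B).
\]
The cumulants are the derivatives of $\log p(e^h)$ at $h=0$. By the chain rule,
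\begin{align}
\Sigma(u,v)&=m_1(uv)-m_2(u,v),\label{eq:c2}\\
T(v,u,u)&=m_1(u^2v)-m_2(v,u^2)-2m_2(u,uv)+2m_3(u,u,v),\label{eq:c3}\\
K(u)&=m_1(u^4)-4m_2(u,u^3)-3m_2(u^2,u^2)+12m_3(u,u,u^2)-6m_4(u,u,u,u).\label{eq:c4}
\end{align}

\subsection{Proof of Proposition~\ref{prop:local} in General}

(a) For $a\ne b$, let $A,B$ be the matrices of $(e_a,e_b)$. They are positive semidefinite by~\eqref{eq:pos}. By~\eqref{eq:c2}, $w_{ab}=m_2(e_a,e_b)=\Tr(AB)\ge0$.

\smallskip\noindent
(b) Take $u=\cos\theta$ and $v=\sin\theta$ coordinatewise, with matrices $A,B$, and let $P=A+iB$. Applying $x\le e^{x-1}$ to the eigenvalues of $P^*P$ gives
\[
|p(e^{i\theta})|^2=\det(P^*P)\le\exp\big(\Tr A^2+\Tr B^2-n\big).
\]
Since $n=m_1(u^2+v^2)$, equation~\eqref{eq:c2} shows that the exponent is
\[
-\Sigma(u)-\Sigma(v)=-\sum_{a<b}w_{ab}|e^{i\theta_a}-e^{i\theta_b}|^2=-2\mathcal E_w(\theta).
\]

\smallskip\noindent
(c) After adding a multiple of $\one$ to $u$, we may assume $u_a=0$. Then $m_2(e_a,u^2)=S_a(u)$. Let $A,B$ be the matrices of $(u,e_a)$, so that $B\succeq0$. By~\eqref{eq:c3},
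\[
T(e_a,u,u)=-S_a(u)+2\Tr(A^2B)\ge-S_a(u).
\]
The reflected vector $(n-X_0,\dots,n-X_d)$ has generating polynomial $(z_0\cdots z_d)^np(1/z)$, which is again homogeneous and stable. It has the same weights and third cumulant $-T$. Applying the last inequality to it gives $T(e_a,u,u)\le S_a(u)$.

\smallskip\noindent
(d) Let $u_0=0$. Put $\theta=tu$ in (b), take logarithms, and let $t\to0$. The terms of order $t^2$ cancel, and those of order $t^4$ give
\[
K(u)\le\sum_{a<b}w_{ab}(u_a-u_b)^4\le2N(u).
\]
For the lower bound, let $A,B$ be the matrices of $(u,u^2)$. For every real $\lambda$ we have $(u-\lambda\one)^2\ge0$, so $B-2\lambda A+\lambda^2I\succeq0$ by~\eqref{eq:pos}. Hence $y^TBy\ge\lambda^2$ for each unit eigenvector $y$ of $A$ with eigenvalue $\lambda$. Summing over an eigenbasis with weights $\lambda^2$ gives $\Tr(A^2B)\ge\Tr A^4$. That is, $m_3(u,u,u^2)\ge m_4(u,u,u,u)$. By~\eqref{eq:c2}--\eqref{eq:c4},
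\[
K(u)\ge m_1(u^4)-4m_2(u,u^3)-3m_2(u^2,u^2)+6m_3(u,u,u^2)=3T(u^2,u,u)-2\Sigma(u,u^3).
\]
Part (c) gives $T(u^2,u,u)\ge-N(u)$, while
\[
\Sigma(u,u^3)=\sum_{a<b}w_{ab}(u_a-u_b)^2(u_a^2+u_au_b+u_b^2)\le\tfrac32N(u).
\]
So $K(u)\ge-6N(u)$. This proves the proposition, and with it Theorem~\ref{thm:SR}.\qed

\section{Open Problems}

\begin{enumerate}
\item {\bf The critical window.} When $k\to\infty$ and $k/\sigma^2\to\lambda\in(0,\infty)$, Corollary~\ref{cor:delta} determines $\Delta(k,\sigma)$ only up to a constant factor. A Gaussian log-likelihood ratio of variance $\gamma^2/6$ would give the limit $\mathrm{erf}(\sqrt{\lambda/48})$. We have not proved this.

\item {\bf Other lattice sums.} Our proof relies on the covariance matrix being a Laplacian. What is the optimal dependence on the dimension when the summands range over larger subsets of $\Z^d$?
\end{enumerate}

\end{document}
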